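\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lt}{\mathbin{\triangleright}}
\newcommand{\rt}{\mathbin{\triangleleft}}

\begin{document}
\title[De Finetti theorem without quantum symmetries]{A de Finetti theorem for free independence without quantum symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

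\begin{abstract}
We prove a de Finetti theorem for free independence in which only a classical symmetry is assumed.
Let $M$ be a hyperbolic group factor, for example a free group factor.
We show that a spreadable sequence in $M$ is either free and identically distributed over its tail algebra, or is correlated with an amenable subalgebra of $M$, and never both.
The first case is also characterized by a law of large numbers in the minimal tensor norm.
The proof gives asymptotic freeness for sequences with no symmetry at all.
As applications, we obtain a general de Finetti theorem in $M$ for all orthogonal quantum groups containing the classical permutation group, and we show that a group of unitaries of $M$ which satisfies a law generates an amenable algebra.
\end{abstract}
\maketitle

\section{Introduction}

In classical probability, a weak distributional symmetry forces a strong independence relation.
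A sequence is called spreadable if all its subsequences have the same joint distribution.
By the theorem of de Finetti and Ryll-Nardzewski \cite{RN}, such a sequence is conditionally independent and identically distributed.
For noncommuting random variables the same symmetry gives much less.
K\"ostler \cite{Ko} derived from it a factorization property over the tail algebra, but this property does not determine the mixed moments.
Tensor independent, free and $q$-Gaussian sequences are all spreadable, and even exchangeable.

For this reason, the de Finetti theorems for free independence strengthen the symmetry.
K\"ostler and Speicher \cite{KS} characterized freeness over the tail algebra by invariance under the quantum permutation groups $A_s(n)$.
Curran treated quantum rotations and quantum spreading \cite{Cu1,Cu2}, and Banica, Curran and Speicher treated the main easy quantum groups \cite{BCS}.
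Liu \cite{Liu} proved a general theorem for all orthogonal Hopf algebras $E(n)$ with $A_s(n)\subseteq E(n)$, see also \cite{Liu2}.
In all these results, freeness comes from an assumed quantum symmetry.

In this paper, we ask when the classical symmetry is enough.
We answer this question for sequences in free group factors and, more generally, in hyperbolic group factors.
These factors contain the hyperfinite II$_1$ factor, so they contain tensor independent sequences.
We show that amenable subalgebras are the only obstruction to freeness.

Throughout, $\Gamma$ is a Gromov hyperbolic group such that $M=L(\Gamma)$ is a II$_1$ factor, and $\tau$ is the trace of $M$.
Every hyperbolic group and every countable free group is a subgroup of such a $\Gamma$.
For a von Neumann subalgebra $A\subseteq M$, we denote by $E_A$ the $\tau$-preserving conditional expectation onto $A$.
We call a bounded sequence $(a_k)$ in $M$ \emph{amenably null} if
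\begin{equation}\label{null}
\|E_A(ua_kv)\|_2\rightarrow 0\quad\text{for all amenable $A\subseteq M$ and all $u,v\in M$.}
\end{equation}
The same definition applies to a bounded family $(a_k)_{k\in K}$ and limits along an ultrafilter on $K$.

\begin{theorem}\label{Main}\normalfont
Let $(x_i)_{i\in\N}$ be a spreadable sequence of selfadjoint random variables in $M$.
Let $\B$ be its tail algebra and $\E=E_\B$.
Call $p\in\B\langle X\rangle$ centered if $\E[p(x_1)]=0$.
Then the following are equivalent:
\begin{itemize}
\item[1.] $(x_i)_{i\in\N}$ are freely independent and identically distributed with respect to $\E$.
\item[2.] The joint distribution of $(x_i)_{i\in\N}$ is $A_s(n)$-invariant for all $n$.
\item[3.] For every centered $p$,
$$\lim_{n\rightarrow\infty}\frac1n\Big\|\sum_{k=1}^n p(x_k)\otimes\overline{p(x_k)}\Big\|_{\min}=0.$$
\item[4.] For every centered $p$, the sequence $(p(x_k))_{k\in\N}$ is amenably null.
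\end{itemize}
\end{theorem}

The equivalence of 1 and 2 is the theorem of \cite{KS}, and the implications $1\Rightarrow3\Rightarrow4$ hold in any tracial von Neumann algebra.
The new implication is $4\Rightarrow1$.
It fails for general ambient algebras, even under condition 3, see Example \ref{Coxeter}.
It follows from the next theorem, in which no symmetry is assumed.

\begin{theorem}\label{Asymptotic}\normalfont
Let $\U$ be an ultrafilter on a set $K$.
For $s=1,\dots,n$, let $(a_{s,k})_{k\in K}$ be a bounded family in $M$ which is amenably null along $\U$.
Let $i_1\neq i_2\neq\cdots\neq i_n$ be indices in $\{1,\dots,m\}$.
Then, for every $b\in M$,
$$\lim_{k_1\rightarrow\U}\cdots\lim_{k_m\rightarrow\U}\tau\big(b\,a_{1,k_{i_1}}a_{2,k_{i_2}}\cdots a_{n,k_{i_n}}\big)=0.$$
\end{theorem}

We give two applications.
First, for sequences in $M$ which satisfy condition 3 or 4, the general de Finetti theorem of \cite{Liu} holds with the classical permutation group in place of the quantum one (Corollary \ref{General}).
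Second, a group of unitaries of $M$ which satisfies a law generates an amenable von Neumann algebra (Corollary \ref{Law}).
In particular, the von Neumann algebra of a free Burnside group of large odd exponent embeds in no hyperbolic group factor.

The closest earlier results concern freeness in ultrapowers.
Popa \cite{Po2} constructed elements of an ultrapower which are free from a given separable subalgebra.
Houdayer and Ioana \cite{HI} proved that certain relative commutants in the ultrapower of a free product are free.
Related results are in \cite{JK}, and in \cite{ACFI} for hyperbolic groups.
In Theorem \ref{Asymptotic}, the elements are not constructed and are not tied to a given subalgebra.
For moments of length four, a minimal tensor norm can be used through the Akemann--Ostrand property, as in Ozawa's solidity theorem \cite{Oz}.
This was done for $q$-Gaussian variables in \cite{BCKW}.
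That property concerns one left and one right multiplication, and we need a different argument for longer words.

Our argument is a ping-pong on the Gromov boundary.
Its first ingredient is a Cotlar identity.
Such identities were introduced for free products by Mei and Ricard \cite{MR}, whose estimates are the tool of \cite{HI}.
We use one which holds up to a compact error on every hyperbolic group.
The second ingredient is Theorem \ref{Mixing}, which splits a representation of the boundary algebra into a part governed by amenable subalgebras of $M$ and a part which is mixing.
The idea of studying amenable subalgebras through the boundary goes back to \cite{Oz,BC}.

Section 2 contains notation, some standard lemmas and two examples.
In Section 3, we prove the Cotlar identity and a ping-pong lemma.
In Section 4, we study representations of the boundary algebra.
In Section 5, we prove the two theorems and give the applications.

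\section{Preliminaries and examples}

We refer to \cite{Sp} for operator-valued free probability, and to \cite{BO} for amenability and nuclearity.
Inner products are linear in the first variable.

\subsection{Noncommutative probability}

\begin{definition}\normalfont
A sequence $(x_i)_{i\in\N}$ of selfadjoint elements of $M$ is spreadable if
$$\tau(x_{i_1}\cdots x_{i_n})=\tau(x_{\theta(i_1)}\cdots x_{\theta(i_n)})$$
for all $i_1,\dots,i_n$ and all strictly increasing $\theta:\N\rightarrow\N$.
Its tail algebra is $\B=\bigcap_n W^*(1,x_i\,|\,i\geq n)$.
We write $\B\langle X\rangle$ for the polynomials in $X$ with coefficients in $\B$, where the coefficients do not commute with $X$.
The sequence is freely independent with respect to $\E=E_\B$ if
$$\E[p_1(x_{i_1})\cdots p_n(x_{i_n})]=0$$
whenever $i_1\neq i_2\neq\cdots\neq i_n$ and $\E[p_s(x_{i_s})]=0$ for all $s$.
It is identically distributed if $\E[p(x_i)]$ does not depend on $i$.
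\end{definition}

For a spreadable sequence, put $\A=W^*(1,x_i\,|\,i\in\N)$.
Each strictly increasing $\theta$ defines a $\tau$-preserving normal endomorphism $\sigma_\theta$ of $\A$ by $\sigma_\theta(x_i)=x_{\theta(i)}$.
The next lemma is known \cite{Ko}.

\begin{lemma}\label{shift}\normalfont
If $\theta(i)=i+d$ for all large $i$, then $\sigma_\theta$ fixes $\B$ pointwise.
\end{lemma}
\begin{proof}
Let $b\in\B$, and let $c$ be a polynomial in $x_1,\dots,x_n$, with $n$ large.
Let $\theta'(i)=i$ for $i\leq n$ and $\theta'(i)=i+d$ for $i>n$.
Then $\sigma_{\theta'}(c)=c$ and $\sigma_{\theta'}(b)=\sigma_\theta(b)$.
Hence $\tau(c\,\sigma_\theta(b))=\tau(cb)$, and $c$ is arbitrary.
\end{proof}

\subsection{Amenable subalgebras}

An amenably null family is weakly null, as one sees by taking $A=\C$.
Its adjoint is amenably null.
Below, $\langle M,e_A\rangle$ is the basic construction with its trace $\mathrm{Tr}$.
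It is injective when $A$ is amenable, and for $a\in M$ we have
\begin{equation}\label{basic}
\|E_A(a)\|_2^2=\mathrm{Tr}(ae_Aa^*e_A).
\end{equation}

\begin{lemma}\label{Kesten}\normalfont
If $A\subseteq M$ is amenable and $u,v,a_1,\dots,a_n\in M$, then
$$\sum_{k=1}^n\|E_A(ua_kv)\|_2^2\leq\|u\|^2\|v\|^2\Big\|\sum_{k=1}^na_k\otimes\overline{a_k}\Big\|_{\min}.$$
\end{lemma}
\begin{proof}
Injective von Neumann algebras are semidiscrete.
So the left and right actions on $L^2\langle M,e_A\rangle$ define a map which is contractive for the minimal tensor norm.
Apply it to $\sum_k ua_kv\otimes\overline{ua_kv}$, evaluate at the unit vector $e_A$, and use \eqref{basic}.
\end{proof}

The following is a form of Popa's intertwining argument \cite{Po1}.

\begin{lemma}\label{Popa}\normalfont
Let $G$ be a group of unitaries of $M$ such that $Q=G''$ is not amenable.
Then there are a nonzero central projection $z\in Q$ and an ultrafilter on $G$ along which $(gz)_{g\in G}$ is amenably null.
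\end{lemma}
\begin{proof}
Choose $z\neq0$ such that $Qz$ has no amenable direct summand.
Suppose that there is no such ultrafilter.
Then there are $\delta>0$, finitely many amenable $A_l$ and $u_l,v_l\in M$ such that
$$\sum_l\|E_{A_l}(u_lgzv_l)\|_2^2\geq\delta\quad\text{for all }g\in G.$$
In $\bigoplus_lL^2\langle M,e_{A_l}\rangle$, put $\xi=(zv_le_{A_l}v_l^*z)_l$ and $\eta=(u_l^*e_{A_l}u_l)_l$.
By \eqref{basic}, $\langle g\xi g^*,\eta\rangle\geq\delta$ for all $g$.
So the element of minimal norm in the closed convex hull of the vectors $g\xi g^*$ is nonzero, and it commutes with $G$.
A spectral projection of one of its components is a nonzero projection $q\leq z$ of finite trace in $Q'\cap\langle M,e_{A_l}\rangle$.
Then $Qq$ is a subalgebra of the finite injective algebra $q\langle M,e_{A_l}\rangle q$, so it is amenable.
It is isomorphic to a direct summand of $Qz$, which is a contradiction.
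\end{proof}

\subsection{Vector functionals}

For a vector $\xi$, we write $\varphi_\xi=\langle\,\cdot\,\xi,\xi\rangle$.
The next lemma is a form of the Powers--St{\o}rmer and Bures inequalities.

\begin{lemma}\label{Bures}\normalfont
Let $\mathcal N$ be a von Neumann algebra on $\HH$ and $\xi,\eta\in\HH$.
Let $d$ be the norm of $\varphi_\xi-\varphi_\eta$ on $\mathcal N$.
There are a contraction $V\in\mathcal N'$ and a projection $p\in\mathcal N$ such that
\begin{itemize}
\item[1.] $\|V\xi-\eta\|^2\leq d$.
\item[2.] $\|(1-p)\xi\|^2+\|p\eta\|^2\leq\langle V\xi,\eta\rangle$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\xi_0,\eta_0$ represent $\varphi_\xi,\varphi_\eta$ in the positive cone of the standard form of $\mathcal N$.
Then $\langle\xi_0,\eta_0\rangle\geq0$ and $\|\xi_0-\eta_0\|^2\leq d$, see \cite{Ha}.
The maps $a\xi\mapsto a\xi_0$ and $a\eta\mapsto a\eta_0$ extend to $\mathcal N$-linear partial isometries $W_1$ and $W_2$.
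For $V=W_2^*W_1$ we get
$$\langle V\xi,\eta\rangle=\langle\xi_0,\eta_0\rangle\geq\tfrac12(\|\xi\|^2+\|\eta\|^2-d).$$
This gives 1.
Let $p$ be the support of the positive part of $\varphi_\xi-\varphi_\eta$.
Then the right side equals $\varphi_\xi(1-p)+\varphi_\eta(p)$, which gives 2.
\end{proof}

\subsection{Examples}
Neither hypothesis behind the implication $4\Rightarrow1$ can be dropped.

\begin{example}\normalfont
A diffuse abelian subalgebra of $M$ contains a sequence of classically independent symmetric signs.
This sequence is exchangeable and its tail algebra is trivial, but it is not free.
\end{example}

\begin{example}\label{Coxeter}\normalfont
Fix $m\geq4$ and let
$$W=\langle s_1,s_2,\dots\,|\,s_i^2=1,\ (s_is_j)^m=1\text{ for }i\neq j\rangle.$$
The sequence $x_i=\lambda(s_i)$ in $L(W)$ is exchangeable with trivial tail algebra.
It is not free, since $(x_1x_2)^m=1$.
We check that it satisfies condition 3 of Theorem \ref{Main}.

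Let $e_i$ be the projection of $\ell^2(W)$ onto the elements $w$ with $|s_iw|<|w|$.
The generators which shorten a given $w$ generate a finite group \cite{Da}, and any three generators generate an infinite group.
Therefore $\sum_ie_i\leq2$.
Since $x_i=e_ix_i+x_ie_i$, Fell's absorption principle gives
$$\Big\|\sum_{i=1}^nx_i\otimes\overline{x_i}\Big\|_{\min}=\Big\|\sum_{i=1}^nx_i\Big\|\leq2\sqrt{2n}.$$
The centered polynomials in $x_i$ are its scalar multiples, so condition 3 holds.
\end{example}

\section{A Cotlar identity for hyperbolic groups}

Let $|g|$ be a word length on $\Gamma$, and let $(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$ be the Gromov product.
We call $f:\Gamma\rightarrow\C$ H\"older if there are $C,\alpha>0$ such that
$$|f(g)-f(h)|\leq Ce^{-\alpha(g|h)}\quad\text{for all }g,h\in\Gamma.$$
The H\"older functions form a $*$-algebra which is invariant under left translations and contains the finitely supported functions.
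They act on $\ell^2(\Gamma)=L^2(M)$ by multiplication.

\begin{definition}\normalfont
$\D_0$ is the $*$-algebra spanned by the operators $\lambda(\gamma)f$ with $\gamma\in\Gamma$ and $f$ H\"older.
The boundary algebra $\D$ is its norm closure.
\end{definition}

Hyperbolicity will be used only through the following two facts.
\begin{itemize}
\item[(H1)] There are $C,s>0$ such that $\|y\|^2\leq C\sum_g(1+|g|)^{s}|y(g)|^2$ for all $y\in\C\Gamma$. This is the rapid decay property \cite{Jo,dlH}.
\item[(H2)] $\D$ is nuclear.
\end{itemize}
For (H2), recall that the Gromov compactification $\overline\Gamma$ has a metric which is comparable to $e^{-\alpha(g|h)}$ at distinct points of $\Gamma$, for small $\alpha$ \cite{GH}.
So the uniform closure of the H\"older functions is $C(\overline\Gamma)$, and $\D$ is a quotient of the full crossed product $C(\overline\Gamma)\rtimes\Gamma$.
This crossed product is nuclear because the action is amenable, see \cite{Ad} and \cite[Section 5.3]{BO}.

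An element $y\in\C\Gamma$ is both an operator in $\D_0$ and a vector in $L^2(M)$, and we have to distinguish the two roles.
For $T\in\D$ and $\xi\in L^2(M)$, we write $T\lt\xi$ for the image of the vector $\xi$, and we put
$$\xi\rt T=(T^*\lt\xi^*)^*.$$
Thus $\xi\rt(ST)=(\xi\rt S)\rt T$, and
$$\lambda(\gamma)\lt\xi=\lambda(\gamma)\xi,\qquad \xi\rt\lambda(\gamma)=\xi\lambda(\gamma),$$
$$(f\lt\xi)(g)=f(g)\xi(g),\qquad(\xi\rt f)(g)=f(g^{-1})\xi(g).$$
For $T,S\in\D_0$ and $y\in\C\Gamma$, the vectors $T\lt y$ and $y\rt S$ belong to $\C\Gamma$.
So we can define an element of $\D_0$ by
\begin{equation}\label{Delta}
\Delta(T,y,S)=TyS-(T\lt y)S-T(y\rt S)+T\lt(y\rt S).
\end{equation}

For $\beta>0$, put $N_\beta(y)=(\sum_ge^{-2\beta|g|}|y(g)|^2)^{1/2}$.
Multiplication by $e^{-\beta|g|}$ is a compact operator.
Hence $N_\beta$ tends to $0$ along every bounded weakly null family in $M$.

\begin{lemma}\label{Cotlar}\normalfont
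For $T,S\in\D_0$, there are $C,\beta>0$ such that
$$\|\Delta(T,y,S)\|\leq CN_\beta(y)\quad\text{for all }y\in\C\Gamma.$$
\end{lemma}
\begin{proof}
First let $T=f$ and $S=f'$ be H\"older functions, with a common exponent $\alpha$.
The matrix entry of $\Delta(f,y,f')$ at $(hk,k)$ is
$$y(h)\,\big(f(hk)-f(h)\big)\big(f'(k)-f'(h^{-1})\big).$$
By the definition of the Gromov product,
$$(hk|h)+(k|h^{-1})=|h|.$$
So this entry is at most $Ce^{-\alpha|h|}|y(h)|$ in absolute value.
Therefore, $\|\Delta(f,y,f')\|$ is at most $C$ times the norm of $\sum_he^{-\alpha|h|}|y(h)|\lambda(h)$.
By (H1), it is at most $C'N_{\alpha/2}(y)$.

By bilinearity, it remains to treat $T=\lambda(\gamma)f$ and $S=f'\lambda(\gamma')$.
With $v=y\rt f'$, we have
$$\Delta(T,y,S)=\lambda(\gamma)\Delta(f,y,f')\lambda(\gamma')+\lambda(\gamma)\big[f\lt(v\lambda(\gamma'))-(f\lt v)\lambda(\gamma')\big].$$
The bracket is the element of $\C\Gamma$ whose coefficient at $h\gamma'$ is $v(h)(f(h\gamma')-f(h))$.
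Since $(h\gamma'|h)\geq|h|-|\gamma'|$, this coefficient is at most $Ce^{-\alpha|h|}|y(h)|$ in absolute value.
Apply (H1) again.
\end{proof}

For $z,y,w\in M$, put
\begin{equation}\label{Lambda}
\begin{split}
\Lambda_{T,S}(z,y,w)={}&\tau\big((z\rt T)\,y\,(S\lt w)\big)-\tau\big(z\,(T\lt y)(S\lt w)\big)\\
&-\tau\big((z\rt T)(y\rt S)\,w\big)+\tau\big(z\,(T\lt(y\rt S))\,w\big).
\end{split}
\end{equation}
Each term has a factor in $M$ and two factors in $L^2(M)$, so it is well defined.
For $z,y,w\in\C\Gamma$, the expression equals $\langle\Delta(T,y,S)\lt w,z^*\rangle$.
By Lemma \ref{Cotlar} and Kaplansky's density theorem,
\begin{equation}\label{trilinear}
|\Lambda_{T,S}(z,y,w)|\leq C\|z\|_2N_\beta(y)\|w\|_2\qquad(z,y,w\in M).
\end{equation}

\begin{lemma}\label{truncation}\normalfont
For $T\in\D_0$, there is $C>0$ with the following property.
For every contraction $w\in M$ and every $R>0$, the vector $T\lt w$ is at $L^2$-distance at most $C/R$ from the ball of radius $R$ of $M$.
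\end{lemma}
\begin{proof}
By Kaplansky's theorem, we can assume that $w\in\C\Gamma$.
Put $v=T\lt w$.
The first term of $\Lambda_{T^*,T}(w^*,y,w)$ is $\tau(yvv^*)$.
Each of the other three terms is at most $\|T\|^2\|y\|_2$ in absolute value.
By \eqref{trilinear}, $\|vv^*\|_2\leq C$, where $C$ depends only on $T$.
Hence
$$\|v-v1_{[0,R]}(|v|)\|_2^2\leq R^{-2}\tau(|v|^4)\leq C^2R^{-2}.\qedhere$$
\end{proof}

Now we pass to an ultrapower, where the error term disappears.
Let $\omega$ be an ultrafilter on any set and let $P=M^\omega$ be the tracial ultrapower.
The conditional expectation $E_M:P\rightarrow M$ sends $(y_j)$ to its weak limit along $\omega$.
We denote its kernel by $P\ominus M$ and the corresponding projection on $L^2(P)$ by $e_M$.

The algebra $\D$ acts coordinatewise on the Hilbert space ultrapower of $L^2(M)$.
By Lemma \ref{truncation}, the subspace $L^2(P)$ is invariant.
Let $\R$ be the von Neumann algebra generated by $\D$ on $L^2(P)$.
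It contains $M$, acting by left multiplication.
It also contains $e_M$, which is the strong limit of the indicator functions of the finite subsets of $\Gamma$.
We use the notation $\lt$, $\rt$ and the definition \eqref{Lambda} also for $T,S\in\R$ and $z,y,w\in P$.

\begin{proposition}\label{exact}\normalfont
If $T,S\in\R$, $z,w\in P$ and $y\in P\ominus M$, then $\Lambda_{T,S}(z,y,w)=0$.
\end{proposition}
\begin{proof}
For $T,S\in\D_0$, take the limit along $\omega$ in \eqref{trilinear}.
Each term of \eqref{Lambda} is continuous in $T$ and in $S$ separately, for the weak operator topology.
So the identity extends first to $T\in\R$ and then to $S\in\R$.
\end{proof}

The following lemma says that if $y$ and $w$ do not cancel, then $yw$ points in the same direction as $y$.

\begin{lemma}\label{pingpong}\normalfont
Let $y\in P\ominus M$ and $w\in P$ be contractions.
Let $S\in\R$ be a projection such that
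$$\|(1-S)\lt w\|_2\leq\varepsilon\quad\text{and}\quad\|S\lt y^*\|_2\leq\varepsilon.$$
Then, for every $T\in\R$ with $0\leq T\leq1$,
$$\langle T\lt(yw),yw\rangle\leq\|T\lt y\|_2+3\varepsilon.$$
\end{lemma}
\begin{proof}
Apply Proposition \ref{exact} with $z=(yw)^*$.
The first term of \eqref{Lambda} is $\langle y(S\lt w),T\lt(yw)\rangle$, which is within $\varepsilon$ of $\langle T\lt(yw),yw\rangle$.
The second term is at most $\|T\lt y\|_2$ in absolute value.
Since $\|y\rt S\|_2=\|S\lt y^*\|_2$, the third and the fourth are each at most $\varepsilon$.
\end{proof}

\section{Representations of the boundary algebra}

In this section, $\pi:\D\rightarrow B(\HH)$ is a unital representation whose restriction to $\C\Gamma$ extends to a normal representation of $M$.
We put $\R=\pi(\D)''$ and usually omit $\pi$.
By (H2), the commutant $\R'$ and all its corners are injective.
A submodule of $\HH$ is a closed $\R$-invariant subspace.
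Its dimension is its von Neumann dimension as a left $M$-module.
For $\xi,\eta\in\HH$, define
$$F(\xi,\eta)=\sup\{|\langle V\xi,\eta\rangle|\,:\,V\in\R',\ \|V\|\leq1\}.$$
This is a seminorm in each variable, and $F(\xi,\eta)\leq\|\xi\|\|\eta\|$.

\begin{theorem}\label{Mixing}\normalfont
If $(a_k)$ is amenably null along an ultrafilter $\U$, then
$$\lim_{k\rightarrow\U}F(a_k\xi,\eta)=0\quad\text{for all }\xi,\eta\in\HH.$$
\end{theorem}

We first treat representations without submodules of finite dimension.
In such a representation, every vector can be assembled from vectors which are small over $M$.

\begin{lemma}\label{spread}\normalfont
Suppose that every nonzero submodule of $\HH$ has infinite dimension.
Let $\xi\in\HH$ be a unit vector and $0<\varepsilon<1$.
Then there are $\xi_1,\dots,\xi_n\in\HH$ and $S_1,\dots,S_n\in\D_0$ such that
\begin{itemize}
\item[1.] $\|\sum_im_i\xi_i\|\leq\varepsilon(\sum_i\|m_i\|_2^2)^{1/2}$ for all $m_1,\dots,m_n\in M$.
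\item[2.] $\sum_i\|\xi_i\|^2\leq2$ and $\sum_iS_iS_i^*\leq1$.
\item[3.] $\|\xi-\sum_iS_i\xi_i\|<\varepsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of functionals $\sum_i\varphi_{\xi_i}$ on $\R'$, where $(\xi_i)$ runs over the finite families satisfying 1.
It contains $0$.
It is convex, because the concatenation of $(\sqrt t\,\xi_i)$ and $(\sqrt{1-t}\,\xi_j')$ satisfies 1 if $(\xi_i)$ and $(\xi_j')$ do.

We claim that $\varphi_\xi$ belongs to the norm closure of $\mathcal C$.
If not, the Hahn--Banach theorem gives a selfadjoint $Y\in\R'$ such that
$$\langle Y\xi,\xi\rangle>\sup_{\psi\in\mathcal C}\psi(Y)\geq0.$$
Then, for some $t>0$, the spectral subspace $\K$ of $Y$ for $[t,\infty)$ is nonzero.
It is a submodule, so it has infinite dimension.
Since $M$ is a factor, $\K$ contains $n$ orthogonal copies of $L^2(M)$ for every $n$.
Let $\zeta_1,\dots,\zeta_n$ be their trace vectors.
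The family $(\varepsilon\zeta_i)$ satisfies 1, and the corresponding functional is at least $n\varepsilon^2t$ at $Y$.
For large $n$ this is a contradiction, and the claim follows.

Choose $\xi_1,\dots,\xi_n$ satisfying 1 such that $\sum_i\varphi_{\xi_i}-\varphi_\xi$ has norm less than $\varepsilon^2$ on $\R'$.
Then $\sum_i\|\xi_i\|^2\leq2$.
Apply part 1 of Lemma \ref{Bures} to the diagonal action of $\R'$ on $\HH^n$ and to the vectors $(\xi_1,\dots,\xi_n)$ and $(\xi,0,\dots,0)$.
We get a contraction in $M_n(\R)$ whose first row $(S_1,\dots,S_n)$ satisfies 3.
By Kaplansky's theorem, we can take this contraction in $M_n(\pi(\D))$.
Lift it to a contraction in $M_n(\D)$, and approximate the lift in norm by a contraction in $M_n(\D_0)$.
The strict inequality 3 is preserved.
\end{proof}

\begin{proposition}\label{diffuse}\normalfont
Suppose that every nonzero submodule of $\HH$ has infinite dimension.
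Then $F(a_k\xi,\eta)\rightarrow0$ for all $\xi,\eta\in\HH$ and every bounded weakly null family $(a_k)$ in $M$.
\end{proposition}
\begin{proof}
We can assume that $\|\xi\|=\|\eta\|=1$ and $\|a_k\|\leq1$.
Fix $0<\varepsilon<1$.
Lemma \ref{spread} gives families $(\xi_i,S_i)$ for $\xi$ and $(\eta_l,T_l^*)$ for $\eta$.
Put
$$\xi'=\sum_iS_i\xi_i,\qquad\eta'=\sum_lT_l^*\eta_l.$$
Both vectors have norm at most $\sqrt2$.
Since $\sum_lT_l^*T_l\leq1$ and $\sum_iS_iS_i^*\leq1$, for $y\in\C\Gamma$ each of the sums
$$\sum_l\|T_l\lt y\|_2^2,\qquad\sum_i\|y\rt S_i\|_2^2,\qquad\sum_{i,l}\|T_l\lt(y\rt S_i)\|_2^2$$
is at most $\|y\|_2^2$.

Let $V\in\R'$ be a contraction. By \eqref{Delta},
\begin{align*}
\langle Vy\xi',\eta'\rangle={}&\sum_{i,l}\langle VT_lyS_i\xi_i,\eta_l\rangle\\
={}&\Big\langle V\xi',\sum_l(T_l\lt y)^*\eta_l\Big\rangle+\Big\langle V\sum_i(y\rt S_i)\xi_i,\eta'\Big\rangle\\
&-\sum_l\Big\langle V\sum_i\big(T_l\lt(y\rt S_i)\big)\xi_i,\eta_l\Big\rangle+\sum_{i,l}\langle V\Delta(T_l,y,S_i)\xi_i,\eta_l\rangle.
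\end{align*}
By property 1 of Lemma \ref{spread} and the Cauchy--Schwarz inequality, each of the first three terms is at most $\sqrt2\,\varepsilon\|y\|_2$ in absolute value.
By Lemma \ref{Cotlar}, the last one is at most $CN_\beta(y)$, where $C$ and $\beta$ do not depend on $y$ or $V$.
Therefore,
$$F(y\xi',\eta')\leq5\varepsilon\|y\|_2+CN_\beta(y).$$
By Kaplansky's theorem and normality, this holds for all $y\in M$.
It follows that
$$F(a_k\xi,\eta)\leq3\varepsilon+5\varepsilon+CN_\beta(a_k).$$
Since $N_\beta(a_k)\rightarrow0$ and $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mixing}]
Write $\HH=\HH_1\oplus\HH_2\oplus\HH_3$ as follows.
$\HH_1$ is the closed span of the irreducible submodules.
$\HH_2$ is the closed span of the submodules of $\HH_1^\perp$ of dimension at most $1/2$.
$\HH_3$ is the orthogonal complement of these two.

For $V\in\R'$ and a submodule $\K$, the closure of $V\K$ is isomorphic to a submodule of $\K$.
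So the three spaces are invariant under $\R'$ as well as under $\R$.
Hence $F(a_k\xi,\eta)=0$ when $\xi$ and $\eta$ lie in different summands.
By the seminorm properties of $F$, it is enough to consider the following three cases.

1. Suppose that $\xi\in\K_1$ and $\eta\in\K_2$, where $\K_1,\K_2$ are irreducible.
The $\R$-linear maps from $\K_1$ to $\K_2$ form a space of dimension at most one.
So $F(a_k\xi,\eta)=|\langle a_kV_0\xi,\eta\rangle|$ for a fixed $V_0$.
This tends to $0$, since $(a_k)$ is weakly null.

2. Suppose that $\xi\in\K_1$ and $\eta\in\K_2$, where $\K_1,\K_2$ have dimension at most $1/2$.
The closure $\K$ of $\K_1+\K_2$ has dimension at most $1$.
So we can identify it, as an $M$-module, with $L^2(M)e$ for a projection $e\in M$.
The compression of $\R'$ to $\K$ is injective and commutes with $M$.
Therefore, it is the algebra of right multiplications by an amenable von Neumann subalgebra $A_0\subseteq eMe$.
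Put $A=A_0\oplus\C(1-e)$.
By density, we can assume that $\xi=v$ and $\eta=u^*$ with $v,u^*\in Me$.
Then
$$F(a_k\xi,\eta)=\sup_{c\in A_0,\ \|c\|\leq1}|\tau(ua_kvc)|\leq\|E_A(ua_kv)\|_2,$$
and this tends to $0$ by \eqref{null}.

3. Suppose that $\xi,\eta\in\HH_3$.
Every nonzero submodule of $\HH_3$ is reducible.
If one of them had finite dimension, we could split it repeatedly and obtain a nonzero submodule of dimension at most $1/2$.
This is impossible by the definition of $\HH_2$.
So Proposition \ref{diffuse} applies to $\HH_3$.
\end{proof}

\section{Main result}

We now combine Lemma \ref{pingpong} with Theorem \ref{Mixing}.
As in Section 3, $P=M^\omega$ and $\R$ is the von Neumann algebra generated by $\D$ on $L^2(P)$.

\begin{proposition}\label{core}\normalfont
Let $y_0,\dots,y_r\in P\ominus M$.
For $s=1,\dots,r$, let $(a_{s,k})_{k\in K}$ be a bounded family in $M$ which is amenably null along $\U$.
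Then
$$\lim_{k\rightarrow\U}\|E_M(y_0a_{1,k}y_1\cdots a_{r,k}y_r)\|_2=0.$$
\end{proposition}
\begin{proof}
The case $r=0$ is trivial.
We can assume that all the elements are contractions.
We omit the index $k$, and all limits are along $\U$.
By Theorem \ref{Mixing}, $F(a_sy_s,y_{s-1}^*)\rightarrow0$ for $s=1,\dots,r$.
By part 2 of Lemma \ref{Bures}, there are projections $p_s\in\R$, depending on $k$, such that
\begin{equation}\label{separate}
\|(1-p_s)\lt(a_sy_s)\|_2\rightarrow0\quad\text{and}\quad\|p_s\lt y_{s-1}^*\|_2\rightarrow0.
\end{equation}

Put $w_r=y_r$ and $w_{s-1}=y_{s-1}a_sw_s$.
We show by downward induction on $s\geq1$ that
\begin{equation}\label{direction}
\|(1-p_s)\lt(a_sw_s)\|_2\rightarrow0.
\end{equation}
For $s=r$, this is contained in \eqref{separate}.
For $s<r$, apply Lemma \ref{pingpong} with
$$y=y_s,\qquad w=a_{s+1}w_{s+1},\qquad S=p_{s+1},\qquad T=a_s^*(1-p_s)a_s.$$
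By \eqref{separate} and the induction hypothesis, we can let $\varepsilon\rightarrow0$. We get
$$\|(1-p_s)\lt(a_sw_s)\|_2^2=\langle T\lt w_s,w_s\rangle\leq\|(1-p_s)\lt(a_sy_s)\|_2+o(1).$$
This proves \eqref{direction}.

Finally, apply Lemma \ref{pingpong} with $y=y_0$, $w=a_1w_1$, $S=p_1$ and $T=e_M$.
Since $e_M\lt y_0=0$, we obtain $\|E_M(w_0)\|_2\rightarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Asymptotic}]
We use induction on $m$.
If all the $i_s$ are equal to $1$, then $n=1$, and the statement holds because amenably null families are weakly null.
This covers the case $m=1$.

Otherwise, let $\omega$ be the ultrafilter on $K^{m-1}$ which represents the iterated limit $\lim_{k_2\rightarrow\U}\cdots\lim_{k_m\rightarrow\U}$.
Split the word at the letters with $i_s=1$, and write it as
$$c_{0,k_1}\,y_0\,c_{1,k_1}\,y_1\cdots c_{r,k_1}\,y_r\,c_{r+1,k_1}.$$
Here $y_0,\dots,y_r$ are the maximal subwords which do not involve $k_1$.
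Since neighboring indices are different, each of $c_1,\dots,c_r$ is one of the given families.
Each of $c_0$ and $c_{r+1}$ is either one of the given families or the constant $1$.

Regard $y_0,\dots,y_r$ as elements of $P=M^\omega$.
By the induction hypothesis, they belong to $P\ominus M$.
For fixed $k_1$, the limit in $k_2,\dots,k_m$ equals
$$\tau\big(c_{r+1,k_1}\,b\,c_{0,k_1}\,E_M(y_0c_{1,k_1}y_1\cdots c_{r,k_1}y_r)\big).$$
By Proposition \ref{core}, this tends to $0$ as $k_1\rightarrow\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{shift}, $\tau(b\,p(x_k))$ does not depend on $k$, for $b\in\B$ and $p\in\B\langle X\rangle$.
So the sequence is identically distributed with respect to $\E$.
The equivalence of 1 and 2 is \cite{KS}.

$1\Rightarrow3$.
This is the usual proof of Voiculescu's inequality.
Let $p$ be centered and $a_k=p(x_k)$.
In $L^2(\A)$, let $e_k$ be the projection onto the closed span of the alternating products of centered polynomials whose first factor is a polynomial in $x_k$.
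By freeness, the $e_k$ are mutually orthogonal and $(1-e_k)a_k(1-e_k)=0$.
So $a_k=e_ka_k+(1-e_k)a_ke_k$.
After tensoring with $\overline{a_k}$, the first summands have orthogonal ranges and the second have orthogonal supports.
Hence
$$\Big\|\sum_{k=1}^na_k\otimes\overline{a_k}\Big\|_{\min}\leq2\sqrt n\,\|a_1\|^2.$$

$3\Rightarrow4$.
Suppose that $\|E_A(u\,p(x_k)v)\|_2\geq\delta>0$ for infinitely many $k$, where $A$ is amenable and $p$ is centered.
Let $I$ consist of $n$ such indices.
By Lemma \ref{shift}, there is an injective endomorphism of $\A$ which maps $p(x_1),\dots,p(x_n)$ to the $p(x_k)$ with $k\in I$.
So Lemma \ref{Kesten} gives
$$n\delta^2\leq\|u\|^2\|v\|^2\Big\|\sum_{k=1}^np(x_k)\otimes\overline{p(x_k)}\Big\|_{\min}$$
for every $n$. This contradicts 3.

$4\Rightarrow1$.
Let $p_1,\dots,p_n$ be centered, let $i_1\neq i_2\neq\cdots\neq i_n$ be in $\{1,\dots,m\}$, and let $b\in\B$.
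By Lemma \ref{shift},
$$\tau\big(b\,p_1(x_{i_1})\cdots p_n(x_{i_n})\big)=\tau\big(b\,p_1(x_{k_{i_1}})\cdots p_n(x_{k_{i_n}})\big)$$
whenever $k_1<k_2<\cdots<k_m$.
Take the iterated limit along a free ultrafilter on $\N$.
By Theorem \ref{Asymptotic}, it is $0$.
Since $b$ is arbitrary, $\E[p_1(x_{i_1})\cdots p_n(x_{i_n})]=0$.
\end{proof}

\begin{remark}\normalfont
Under condition 3 or 4, a spreadable sequence in $M$ is exchangeable, as in the theorem of Ryll-Nardzewski.
Theorem \ref{Main} does not classify the sequences for which these conditions fail.
They include the nonconstant spreadable sequences of the hyperfinite II$_1$ factor.
\end{remark}

We turn to the applications, with the notation of \cite{Liu}.
Let $E(n)$ be an orthogonal Hopf algebra, generated by the selfadjoint entries of an orthogonal matrix $u=(u_{i,j})$.
The relation $C_s(n)\subseteq E(n)$ means that the corresponding quantum group contains all permutation matrices.
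The relation $E(n)\subseteq A_b(n)$ means that the rows and columns of $u$ sum to $1$.
The relation $E(n)\subseteq A_h(n)$ means that distinct entries in a row or a column have product $0$.
A sequence is $E(n)$-invariant if, for every $l\geq0$ and $v=u\oplus1_l$,
$$\tau(x_{i_1}\cdots x_{i_m})1=\sum_{j_1,\dots,j_m\leq n+l}\tau(x_{j_1}\cdots x_{j_m})\,v_{j_1,i_1}\cdots v_{j_m,i_m}$$
for all $i_1,\dots,i_m\leq n+l$.

\begin{corollary}\label{General}\normalfont
Let $\{E(n)\}_{n\in\N}$ be orthogonal Hopf algebras with $C_s(n)\subseteq E(n)$.
Let $(x_i)_{i\in\N}$ be selfadjoint elements of $M$ which are $E(n)$-invariant for all $n$ and satisfy condition 3 or 4 of Theorem \ref{Main}.
Then they are freely independent and identically distributed with respect to $\E$. Moreover:
\begin{itemize}
\item[1.] If $E(k)\not\subseteq A_b(k)$ for some $k$, then their distribution is symmetric.
\item[2.] If $E(k)\not\subseteq A_h(k)$ for some $k$, then their distribution is shifted semicircular.
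\item[3.] If both hypotheses hold, then their distribution is centered semicircular.
\end{itemize}
\end{corollary}
\begin{proof}
The sequence is exchangeable, so Theorem \ref{Main} gives freeness.
The rest follows the cumulant argument of \cite{Liu}.
Fix $k$, and let $u_{i,j}$ be the generators of $E(k)$.
The elements of $\B$ are bounded strong limits of polynomials in the $x_l$ with $l>k$.
So, for $i\leq k$ and $b_1,\dots,b_m\in\B$, invariance gives
$$\E[x_ib_1\cdots x_ib_m]\otimes1=\sum_{{\bf j}\in[k]^m}\E[x_{j_1}b_1\cdots x_{j_m}b_m]\otimes u_{j_1,i}\cdots u_{j_m,i}.$$
Expand both sides in free cumulants. Since mixed cumulants vanish,
\begin{equation}\label{cumulant}
\sum_{\pi\in NC(m)}\kappa_\E^{(\pi)}(x_1b_1,\dots,x_1b_m)\otimes\Big(\sum_{\substack{{\bf j}\in[k]^m\\ \pi\leq\ker{\bf j}}}u_{j_1,i}\cdots u_{j_m,i}-1\Big)=0.
\end{equation}

We claim that if the $m$-th cumulant of $x_1$ is not identically zero, then $\sum_ju_{j,i}^m=1$ for all $i$.
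We use induction on $m$.
Suppose that $\pi\neq1_m$ has a nonzero cumulant in \eqref{cumulant}.
By the induction hypothesis, $\sum_ju_{j,i}^s=1$ for each block size $s$ of $\pi$.
Removing interval blocks one at a time shows that the bracket for $\pi$ vanishes.
So only the term $\pi=1_m$ remains, and the claim follows.

If the $m$-th cumulant is nonzero and $m\geq3$, then $u_{j,i}^m\leq u_{j,i}^2$ and $\sum_ju_{j,i}^2=1$ force $u_{j,i}^m=u_{j,i}^2$.
The $u_{j,i}^2$ are then projections which sum to $1$ in each row and column, so $E(k)\subseteq A_h(k)$.
This proves 2.

If the $m$-th cumulant is nonzero and $m$ is odd, then the columns of $u$ sum to $1$.
Indeed, this is the claim for $m=1$, and for $m\geq3$ the equality $u_{j,i}^m=u_{j,i}^2$ makes $u_{j,i}$ a projection.
Then $\sum_iu_{l,i}=\sum_{i,j}u_{l,i}u_{j,i}=1$, so $E(k)\subseteq A_b(k)$.
This proves 1, and 3 follows from 1 and 2.
\end{proof}

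Recall that a group satisfies a law if some nontrivial reduced word takes only the value $1$ on it.

\begin{corollary}\label{Law}\normalfont
A group $G$ of unitaries of $M$ which satisfies a law generates an amenable von Neumann algebra.
\end{corollary}
\begin{proof}
Let $w(t_1,\dots,t_d)$ be a law for $G$.
Replace each $t_i$ by $t_{2i-1}t_{2i}$.
We get a nonempty word $v$ in the letters $t_1^{\pm1},\dots,t_{2d}^{\pm1}$ in which neighboring letters involve different variables.
It is still a law for $G$.

Suppose that $G''$ is not amenable.
By Lemma \ref{Popa}, there are a nonzero central projection $z\in G''$ and an ultrafilter $\U$ along which $(gz)_{g\in G}$ is amenably null.
So is its adjoint $(g^{-1}z)_{g\in G}$.
By Theorem \ref{Asymptotic},
$$\tau(z)=\lim_{g_1\rightarrow\U}\cdots\lim_{g_{2d}\rightarrow\U}\tau\big(v(g_1,\dots,g_{2d})z\big)=0,$$
which is a contradiction.
\end{proof}

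\begin{corollary}\normalfont
The following algebras have no trace-preserving embedding into the von Neumann algebra of any hyperbolic group.
\begin{itemize}
\item[1.] $L(G)$, where $G$ is a nonamenable group which satisfies a law. This includes the free Burnside groups of rank at least $2$ and odd exponent at least $665$.
\item[2.] $L(W)$, where $W$ is the Coxeter group of Example \ref{Coxeter}, although $W$ is an increasing union of hyperbolic groups.
\end{itemize}
\end{corollary}
\begin{proof}
A hyperbolic group can be replaced by its free product with $\mathbb F_2$, so it is enough to consider embeddings into $M$.
Statement 1 follows from Corollary \ref{Law}, and the Burnside groups in question are nonamenable by \cite{Adi}.
Statement 2 follows from Theorem \ref{Main} and Example \ref{Coxeter}.
The subgroups $\langle s_1,\dots,s_n\rangle$ are hyperbolic by Moussong's criterion \cite{Da}.
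\end{proof}

\end{document}
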